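\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\om}{\omega}
\newcommand{\gm}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\RE}{{\rm Re}\,}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}

\begin{center}
{\Large{\bf Cascade Superradiance of Strongly Anisotropic Spin Masers}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

\begin{abstract}
Superradiance of spins $S$ with single-site anisotropy is studied without
decoupling the anisotropy term. It is proved that, when the transition
lines are resolved, a time-independent passive circuit in a constant
magnetic field can reverse the polarization through $2S$ successive
bursts. The Zeeman frequency has only to exceed the anisotropy frequency,
and the required coupling grows with $S$ only logarithmically. The
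threshold and two-sided bounds on the final state are found, with account
of dephasing and of finite ringing time. Converse bounds, valid for all
passive circuits, show that the field condition is necessary and that the
suggested circuit is optimal to leading order.
\end{abstract}

\section{Introduction}

An inverted spin system placed in the coil of a resonant circuit can give
up its energy in a short coherent burst [1,2]. For spins higher than
one-half, the theory of this {\it spin superradiance} was developed by
Yukalov [3]. There the anisotropy energy $-D(S^z)^2$ is treated by a
decoupling, which results in a single transition frequency
$\om_0-(2S-1)Dz$, where $\om_0$ is the Zeeman frequency and $z$ is the
polarization. This frequency slides out of resonance as the spins turn.
The conclusion of Ref. [3] is that strong anisotropy hinders the full
reversal. One has either to apply a field with $\om_0\gg(2S-1)|D|$, or to
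retune the circuit in time, or to work on a single line, as in the ruby
maser [4].

Later studies confirmed the requirement of a very strong field [5,6] and
suggested ways around it. These are chirping [7], compensation by the
quadratic Zeeman effect [8], triggering resonance [9], and dynamic
resonance tuning [10]. In the last method, the external field is made to
follow the polarization throughout the reversal. These methods involve
time-dependent control, and their theory retains the decoupling or treats
the spins classically. Emission connected with the tunneling resonances of
molecular magnets has also been considered [11,12].

In optics, it has long been known that a ladder of levels can radiate a
{\it cascade} of bursts, one on each transition [13]. Such cascades have
recently been studied by means of Markovian master equations, mainly
numerically, for atoms and anharmonic oscillators [14--16]. In magnetic
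resonance, masers on several lines have been realized with electronic
feedback [17]. The idea of a cascade is thus not new. What has been
lacking, as far as we know, is a demonstration that a passive circuit can
carry a dephasing anisotropic spin through its whole ladder, together with
the threshold for this and the limit to what any circuit can do.

The present paper answers these questions for resolved lines. The
decoupling is removed, and the capacitor of the usual circuit is replaced
by a fixed lossless network resonating at all $2S$ transition frequencies.
We prove that the inequality $\om_0\gg(2S-1)|D|$ can then be relaxed to
$\om_0>(2S-1)|D|$, with no time-dependent control. The loss of population
during the reversal is governed by one explicit number $\Theta$, which is
of order $\ln(2S+1)/g$, where $g$ is the usual spin-resonator coupling.
The cascade brings to the lowest level a fraction of spins that tends to
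$1-\Theta$ for a fast circuit. No passive circuit with the same coil and
resistance can bring there more than $1-\Theta+\Theta^2/2$. The usual
circuit, however tuned, changes $z$ by at most $1/S$. These statements are
proved for the equations with all nonresonant terms retained, in the limit
of high frequency and weak noise.

\section{Spin Hamiltonian}

Consider $N$ spins $S$ in a constant field along the $z$-axis, inserted
into a coil whose field $H$ is along the $x$-axis. Measuring energies in
frequency units, we have for each spin
\be
\hat H=\om_0S^z-D(S^z)^2+h(t)S^x\;,\qquad h\equiv-\mu_0H/\hbar\;,
\label{ham}
\ee
where $\mu_0$ is the magnetic moment per unit spin. Put $n\equiv2S$ and
denote by $|k\rangle$ the state with $S^z=S-k$, for $k=0,\dots,n$. The
{\it line} $k\geq1$ connects the levels $k-1$ and $k$. Its frequency and
its matrix element of $S^-$ are
\be
\om_k=\om_0-(n+1-2k)D\;,\qquad c_k=\sqrt{k(n+1-k)}\;.
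\label{lines}
\ee
All $\om_k$ are positive if and only if $A<1$, where
$$
A\equiv(2S-1)|D|/\om_0\;.
$$

As in Ref. [3], different spins are treated in the mean-field
approximation, their dipolar interactions are represented by a transverse
relaxation rate $\gm_2>0$, and spin-lattice relaxation is neglected during
the transient process. But no on-site decoupling is made. We keep the
whole density matrix $\rho$ of a spin, which obeys
\be
\dot\rho=-i[\hat H,\rho]-\gm_2[S^z,[S^z,\rho]]\;.
\label{rho}
\ee
The last term is the dephasing caused by a white longitudinal local field.
It damps the element $\rho_{jl}$ at the rate $\gm_2(j-l)^2$. Introduce the
populations, the {\it line inversions}, and the {\it transfers},
\be
p_k\equiv\rho_{kk}\;,\qquad w_k\equiv p_{k-1}-p_k\;,\qquad
\Phi_k\equiv\sum_{j\geq k}(p_j-p_j^0)\;,
\label{defs}
\ee
where the superscript $0$ marks initial values. The polarization is
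\be
z\equiv\frac{\langle S^z\rangle}{S}=z_0-\frac1S\sum_{k=1}^n\Phi_k\;.
\label{pol}
\ee
Initially, $\rho$ is diagonal and the circuit is at rest, so that no
coherence is imposed. {\it Full polarization} means $p_0^0=1$.

\section{Electric Circuit}

Let the coil, of inductance $L$, be in series with a resistance $R$ and a
passive lumped network of impedance $Z(s)$, where $s$ is the Laplace
variable. With $m\equiv\langle S^x\rangle$, the Kirchhoff equation gives
\be
h=G*(\kappa\dot m+\ep\dot W)\;,\qquad
K(s)\equiv\int_0^\infty G(t)e^{-st}dt=\frac1{s+2\gm+Z(s)/L}\;.
\label{kirch}
\ee
Here the star means convolution in time, and
$$
\gm\equiv\frac R{2L}\;,\qquad \kappa\equiv\frac{8\gm_0}n\;,\qquad
\gm_0\equiv\frac{\pi\eta N\mu_0^2S}{\hbar V}\;,
$$
with $V$ the sample volume and $\eta$ the filling factor. The term with
the standard Wiener process $W$ is a weak random electromotive force,
which serves in our model as the trigger. The choice $Z/L=\om^2/s$, a
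single capacitor, is the {\it usual circuit} of Ref. [3].

Passivity means that $\RE Z\geq0$ for $\RE s>0$. Hence, on the imaginary
axis,
\be
2\gm|K|^2\leq\RE K\leq|K|\leq\frac1{2\gm}\;.
\label{pass}
\ee
Also $(2\pi)^{-1}\int\RE K(i\nu)\,d\nu=G(+0)/2\leq1/2$, so that the
Plancherel theorem yields
\be
\int_0^\infty G^2dt\leq\frac1{4\gm}\;.
\label{Gnorm}
\ee

Now let $A<1$ and $D\neq0$. Choose positive widths $\gm_{(k)}$ whose sum
is $\gm$, and define the {\it comb circuit} by
\be
\frac1{s+Z(s)/L}=\sum_{k=1}^n\frac{\gm_{(k)}}\gm\;\frac s{s^2+\om_k^2}\;.
\label{comb}
\ee
By the Foster reactance theorem [18], the reciprocal of the right-hand
side has the form $s+e_0/s+\sum_{j=1}^{n-1}e_js/(s^2+\nu_j^2)$, with all
$e_j>0$. Thus $Z$ is a capacitor in series with $n-1$ parallel $LC$ cells.
This circuit has $K(i\om_k)=1/2\gm$ on every line, which is the largest
value allowed by Eq. (\ref{pass}). What the lines have to share is only
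the bandwidth $\gm$.

Define the coupling parameter, as in Ref. [10], the {\it line gains}, and
the {\it threshold inversions},
\be
g\equiv\frac{\gm_0\om_0}{\gm\gm_2}\;,\qquad
\al_k\equiv\frac{\kappa c_k^2\om_k}{8\gm}\;,\qquad
\theta_k\equiv\frac{\gm_2}{\al_k}=\frac{n\om_0}{g\,c_k^2\om_k}\;.
\label{gains}
\ee
We also need the {\it retardation parameters} and the sum of thresholds,
\be
b_k\equiv\frac{\gm_2}{\gm_{(k)}}\;,\qquad
\Theta\equiv\sum_{k=1}^n\theta_k\;.
\label{Theta}
\ee

The theory of Ref. [3] assumes that all attenuations are small compared
with $\om_0$. We consider the same situation, formulated as the limit
\be
\om_0\to\infty\;,\qquad\ep\to0\;,
\label{limit}
\ee
with $S$, $D/\om_0$, $g$, $\gm$, $\gm_2$, and $\gm_{(k)}$ fixed. No
relation between $\om_0$ and $\ep$ is assumed. The frequencies $|\om_k|$
are supposed to be nonzero and distinct, which excludes finitely many
values of $D/\om_0$, and for $A<1$ excludes only $D=0$. Below, $o(1)$
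denotes a quantity tending to zero in probability in the limit
(\ref{limit}), and $C,c$ are positive constants independent of $\om_0$ and
$\ep$. Time is measured in a fixed unit, and $\ell\equiv\ln(1/\ep)$.

\section{Evolution Equations}

Pass to the interaction picture with respect to the first two terms of the
Hamiltonian (\ref{ham}), keeping the notation $\rho$, and put
$x_k\equiv\rho_{k,k-1}$. Then
\be
\dot\rho=-ih[S^x(t),\rho]-\gm_2[S^z,[S^z,\rho]]\;,
\label{int}
\ee
$$
S^x(t)=\sum_k\frac{c_k}2\left(e^{-i\om_kt}|k\rangle\langle k-1|
+{\rm h.c.}\right).
$$
For any circuit, it follows that
\be
m=\sum_kc_k\RE\!\left(x_ke^{i\om_kt}\right),\qquad
\dot m=\sum_k\om_ky_k-\gm_2m\;,\qquad\dot\Phi_k=hy_k\;,
\label{exact}
\ee
where $y_k\equiv c_k\RE(ix_ke^{i\om_kt})$.

For the comb circuit, Eqs. (\ref{kirch}) and (\ref{comb}) say that $h$ is
the convolution of $\sum_k(\gm_{(k)}/\gm)\cos\om_kt$ with
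$\kappa\dot m-2\gm h+\ep\dot W$. Equivalently,
\be
h=\sum_k\frac4{c_k}\RE\!\left(ia_ke^{i\om_kt}\right),\qquad
\dot a_k=-\frac{ic_k\gm_{(k)}}{4\gm}\,e^{-i\om_kt}
\left(\kappa\dot m-2\gm h+\ep\dot W\right),
\label{amp}
\ee
with $a_k(0)=0$. Let $Y$ collect the amplitudes $a_k$ and the off-diagonal
elements of $\rho$, and let $X=(p,Y)$. Since the products $\kappa\om_k$
are fixed, Eqs. (\ref{int}) to (\ref{amp}) have the form
\be
dX=\Big[F(X)+\sum_\nu F_\nu(X)e^{i\nu t}+\om_0^{-1}F'(X,t)\Big]dt
+\ep\sigma(t)\,dW\;.
\label{sde}
\ee
The frequencies $\nu$ are the nonzero combinations $\pm\om_j\pm\om_k$, so
that $|\nu|\geq c\,\om_0$. The functions $F$, $F_\nu$, $F'$ are
polynomials in $X$ with bounded coefficients, and they vanish at $Y=0$.
Their $p$-components are quadratic in $Y$. The noise is additive and acts
only on the $a_k$. Solutions exist for all times, because $\rho$ is
bounded and Eqs. (\ref{amp}) are linear in the $a_k$.

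Collecting the resonant terms, we find the {\it averaged equations}
$\dot X=F(X)$,
\be
\dot\rho=[B,\rho]-\gm_2[S^z,[S^z,\rho]]\;,\qquad
\dot a_k=\gm_{(k)}(\al_kx_k-a_k)\;,
\label{aver}
\ee
in which $B\equiv\sum_k(a_k|k\rangle\langle k-1|-{\rm h.c.})$.

Each point $(p,0)$ is an equilibrium. In the linearization of
Eqs. (\ref{aver}) at such a point, the populations are constant, the
elements $\rho_{jl}$ with $|j-l|\geq2$ decay, and each pair $(x_k,a_k)$
has two characteristic exponents, given by
\be
(\lambda+\gm_2)(\lambda+\gm_{(k)})=\gm_{(k)}\al_kw_k\;.
\label{disp}
\ee
If $w_k<\theta_k$, both have negative real parts, and we call the line
{\it stable}. If $w_k>\theta_k$, one is positive and the other is
negative, and the line is {\it unstable}.

\section{Coherent Stage}

Equations (\ref{aver}) have invariant subspaces on which only one line $k$
is excited. Omitting the index of the line, we have there
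\be
\dot a=\gm_{(k)}(\al x-a)\;,\qquad\dot x=-\gm_2x+wa\;,\qquad
\dot w=-4\RE(a^*x)\;,
\label{one}
\ee
while $p_{k-1}+p_k$ and the other populations are constant. Let the
initial inversion be $w_-$, with $\theta<w_-\leq1$. By a {\it burst} we
mean a nonconstant solution that approaches the equilibrium $(0,0,w_-)$
exponentially as $t\to-\infty$. It is unique up to a shift of time and a
common phase of $a$ and $x$, so these functions may be taken real. We
shall not eliminate the field $a$ adiabatically.

From Eqs. (\ref{one}),
\be
\frac d{dt}\left(w^2+4x^2\right)=-8\gm_2x^2\;.
\label{length}
\ee
Therefore $|w|\leq w_-$, and $x$ is bounded and square integrable. The
same then holds for $a$, $\dot a$, and $\dot x$. Hence $a$ and $x$ vanish
as $t\to\infty$, and $w$ has a limit $w_+$. Introduce the integrals over
all times $I\equiv\int a^2dt$ and $J\equiv\int\dot a^2dt$. Since
$\al x=a+\dot a/\gm_{(k)}$, integration of the equation for $w$ and of
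Eq. (\ref{length}) gives
\be
w_--w_+=\frac{4I}\al\;,\qquad
w_-^2-w_+^2=\frac{8\gm_2}{\al^2}\Big(I+\frac J{\gm_{(k)}^2}\Big)\;.
\label{ident}
\ee
Dividing the second equality by the first, we get for the
{\it remainder} $r\equiv(w_-+w_+)/2$ the exact expression
$$
r=\theta\Big(1+\frac J{\gm_{(k)}^2I}\Big)\;.
$$
To estimate $J$, eliminate $x$, which yields
$$
\ddot a+(\gm_{(k)}+\gm_2)\dot a=\gm_{(k)}\al(w-\theta)a\;.
$$
Multiplying by $a$ and integrating, we obtain
\be
J=\gm_{(k)}\al\int(\theta-w)a^2dt\leq\gm_{(k)}\al(\theta+w_-)I\;.
\label{J}
\ee
Thus, for any ringing time,
\be
\theta<r\leq\theta+b(\theta+w_-)<\theta+2b\;.
\label{rem}
\ee
The burst interchanges the two populations up to the remainder,
\be
(p_{k-1},\,p_k)\;\longrightarrow\;(p_k+r,\;p_{k-1}-r)\;.
\label{swap}
\ee
Since $w_+=2r-w_-$, {\it the line is stable after the burst whenever
$w_->\theta+4b$}.

The shape of the burst becomes explicit for a fast circuit, $b\to0$, with
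$\al$, $\theta$, and $w_-$ fixed. Equations (\ref{length}) to (\ref{J})
give the bounds $\|x\|^2\leq1/8\gm_2$ and
$\|a-\al x\|^2\leq\al^2/\gm_{(k)}$ in the $L^2$ norm. The quantity
$Q\equiv(w-\theta)^2+4x^2$ obeys $\dot Q=8\theta x(a-\al x)$, whence
$$
\left|Q-(w_--\theta)^2\right|\leq\sqrt{8b}\;.
$$
Also $\dot w=-\al[Q-(w-\theta)^2]-4x(a-\al x)$, where the last term tends
to zero in $L^1$. Count time from the first moment when $w=\theta$. Then
the Gronwall inequality shows that, uniformly on bounded time intervals,
\be
w\to\theta-(w_--\theta)\tanh\lambda t\;,\qquad
|x|\to\frac{w_--\theta}{2\cosh\lambda t}\;,\qquad
\lambda=\al(w_--\theta)\;.
\label{sech}
\ee
For $S=1/2$, this is the known pulse, with the final polarization
$-z_0+2/g$ [2,3]. Inequality (\ref{rem}) bounds the error of the latter
formula at finite ringing time.

\section{Incoherent Stage}

It remains to show that solutions of the complete system (\ref{sde})
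actually consist of bursts. This is not automatic, because the bursts are
separated by long intervals, on which averaging over a bounded time [19]
is insufficient. The problem is akin to that of noisy passage near
saddles [20,21]. Here the equilibria are not isolated and the coefficients
oscillate, so we give a direct proof.

Let $X^*=(p^*,0)$ be an equilibrium at which the line $k$ is unstable,
with the positive exponent $\lambda$, and all other lines are stable.
Suppose that $X(t_*)=X^*+o(1)$ at a stopping time $t_*$, with
$t_*\leq C\ell$ with probability tending to one.

\vskip 2mm
{\it Local variables.} At $p=p^*$, the part of the drift (\ref{sde})
linear in $Y$ is $[M+\sum_\nu M_\nu e^{i\nu t}+O(\om_0^{-1})]Y$, where $M$
is the linearization of Eqs. (\ref{aver}). The substitution
$$
\tilde Y=\Big(1-\sum_\nu\frac{M_\nu e^{i\nu t}}{i\nu}\Big)Y
$$
differs from the identity by $O(\om_0^{-1})$ and removes the terms
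$M_\nu$. Write $\tilde Y=(\zeta,v)$, where
$$
\zeta=\tilde x_k+\frac{\lambda+\gm_2}{\gm_{(k)}\al_k}\,\tilde a_k
$$
is the unstable coordinate and $v$ is the stable part. Choose a Euclidean
norm in which $\langle v,Mv\rangle\leq-\mu|v|^2$, with
$0<\mu\leq\lambda$. For $u\equiv(p-p^*,\zeta,v)$, use the norm
$|u|=|p-p^*|+|\zeta|+|v|$. Then
\be
du=[M_0u+{\cal N}(u,t)]\,dt+\ep\tilde\sigma(t)\,dW\;,\qquad
M_0=0\oplus M\;.
\label{local}
\ee
The function ${\cal N}$ vanishes at $\tilde Y=0$, and in the ball
$|u|\leq2\delta$ its Lipschitz constant is at most
$q\equiv C(\delta+\om_0^{-1})$. The $\zeta$-component of $\tilde\sigma$
is $\sigma_*e^{-i\om_kt}+O(\om_0^{-1})$, with a constant $\sigma_*\neq0$.
Fix a small $\delta$, and let $\tau$ be the first time after $t_*$ when
$|u|\geq\delta$. The constants $C$ in this section do not depend on
$\delta$.

\vskip 2mm
{\it Exit time.} Condition on the past at $t_*$. Let $\psi(t)$ be
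proportional to $\cos\om_kt$ on $[t_*,t_*+1]$, be zero elsewhere, and have
unit $L^2$ norm. Write $dW=dW'+\xi\psi\,dt$, where $\xi=\int\psi\,dW$ is a
standard normal variable independent of $W'$. Fix $W'$ and take two values
of $\xi$ for which $\tau>t_*+T$, with $T>1$. The difference of the two
solutions obeys
$$
\Delta\dot u=[M_0+E(t)]\Delta u+\ep\,\Delta\xi\,\tilde\sigma\psi\;,
\qquad\|E\|\leq q\;.
$$
At the time $t_*+1$, this gives $|\Delta u|\leq C\ep|\Delta\xi|$ and
$$
|\Delta\zeta|=\ep|\Delta\xi|\left[\frac{|\sigma_*|(e^\lambda-1)}
{\sqrt2\,\lambda}+O(q)\right].
$$
Hence, for small $q$, we have at that time
$|\Delta p|+|\Delta v|\leq C_1|\Delta\zeta|$, with $C_1$ independent of
$\delta$. Afterwards,
$$
\frac d{dt}|\Delta\zeta|\geq\lambda|\Delta\zeta|-q|\Delta u|\;,\qquad
\frac d{dt}\left(|\Delta p|+|\Delta v|\right)\leq q|\Delta u|\;.
$$
These inequalities preserve the cone
$|\Delta p|+|\Delta v|\leq C_1|\Delta\zeta|$, provided that
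$q(1+C_1)^2<\lambda C_1$. In this cone, $|\Delta\zeta|$ grows at a rate
not less than $\lambda-q(1+C_1)$. But it cannot exceed $2\delta$. So all
the considered values of $\xi$ lie in an interval of length
$C\ep^{-1}e^{-(\lambda-Cq)T}$. As the normal density is bounded,
\be
{\rm Prob}(\tau-t_*>T)\leq C\ep^{-1}e^{-(\lambda-Cq)T}\;.
\label{exit}
\ee
Therefore, for any $\beta>0$ and sufficiently small $\delta$, we have
$\tau-t_*\leq(1+\beta)\ell/\lambda$ with probability tending to one.

\vskip 2mm
{\it Motion before the exit.} Let
$f(t)\equiv\int_0^te^{-(t-t')}\sigma(t')\,dW(t')$. On each unit interval,
$|f|$ is bounded by the sum of a Gaussian variable of bounded variance and
a martingale of bounded quadratic variation, taken in modulus. Hence the
probability that $|f|>\ell$ somewhere on $[0,1/\ep]$ is at most
$C\ep^{-1}e^{-c\ell^2}$, which tends to zero.

Discard this event, the event of a late exit, and the event
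$|u(t_*)|>\delta_0$, where $\delta_0\to0$ slowly enough. The discarded
probability tends to zero. The function $X-\ep f$ differs from $X$ by
$O(\ep\ell)$ and satisfies Eq. (\ref{sde}) with the noise replaced by a
term $O(\ep\ell)$. Using the same letters for its components, we have on
$[t_*,\tau]$, almost everywhere,
$$
\frac{d|\zeta|}{dt}\geq\lambda|\zeta|-q(|\zeta|+|v|)-C\ep\ell\;,\qquad
\frac{d|v|}{dt}\leq-\mu|v|+q(|\zeta|+|v|)+C\ep\ell\;.
$$
Take $q\leq\mu/4$. Subtraction gives
$$
\frac d{dt}(|v|-|\zeta|)\leq-\frac\mu2(|v|-|\zeta|)+C\ep\ell\;,
$$
so that
$$
|v|\leq|\zeta|+\phi(t)\;,\qquad
\phi(t)\equiv C\big[\delta_0e^{-\mu(t-t_*)/2}+\ep\ell\big]\;.
$$
Then $d|\zeta|/dt\geq\mu|\zeta|/2-C\phi$. Integrating backwards from
$\tau$, and noting that $\phi$ decreases, we find
$$
|Y(t)|\leq C\big[\delta e^{-\mu(\tau-t)/2}+\phi(t)\big]\;.
$$
Since $|\dot p|\leq C|Y|^2$ and $\tau-t_*\leq C\ell$, it follows that
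\be
|X(t)-X^*|\leq C\big[\delta e^{-\mu(\tau-t)/2}+\delta_0+\ep\ell\big]
\qquad(t_*\leq t\leq\tau)\;.
\label{back}
\ee
Also $|u(t)|\leq C(\delta_0+\ep\ell)e^{C(t-t_*)}$ by the Gronwall
inequality, hence $\tau-t_*\to\infty$.

\vskip 2mm
{\it Motion after the exit.} Take any sequence of the retained paths along
the limit (\ref{limit}). On bounded intervals of $t$, the functions
$(X-\ep f)(\tau+t)$ are uniformly bounded and uniformly Lipschitz. So a
subsequence converges locally uniformly on the whole real axis.
Integration by parts shows that the terms $F_\nu e^{i\nu t}$ contribute
$O(\om_0^{-1})$ to the integral form of Eq. (\ref{sde}). The limit
therefore solves the averaged equations (\ref{aver}). It is nonconstant,
since $|u|=\delta$ at $t=0$, and by Eq. (\ref{back}) it approaches $X^*$
exponentially as $t\to-\infty$.

According to the unstable manifold theorem [22], such solutions form,
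together with $X^*$, a unique manifold, whose dimension is the number of
characteristic exponents with positive real part. Here this real dimension
is two, and the manifold is already filled by the bursts on the line $k$,
with their arbitrary phases. So the limit is a burst, defined up to a
phase and a bounded shift of time.

This holds for every sequence of retained paths. Together with
Eq. (\ref{back}), it shows that the distance between $X$ and a suitable
burst is $o(1)$ uniformly on $[t_*,\tau+T]$, for each fixed $T$. The same
is then true for a deterministic $T\to\infty$ that grows slowly enough,
and we take $T\leq\sqrt\ell$. We have proved the {\it passage property}:

{\it The solution follows one burst on the line $k$, after a diverging
delay not longer than $(1+\beta)\ell/\lambda$. At the stopping time
$\tau+T$, it is within $o(1)$ of the equilibrium given by
Eq. (\ref{swap}).}

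If instead all lines are stable at $X^*$, the variable $\zeta$ is absent.
The above inequalities then give $|Y|\leq C\phi$ and
$|p-p^*|\leq C(\delta_0+\ep\ell^2)$ for $t_*\leq t\leq1/\ep$, as long as
$|u|<\delta$. Hence the ball is not left, and {\it the solution stays
within $o(1)$ of $X^*$ up to the time $1/\ep$}.

\section{Cascade Regime}

Let the comb circuit and the initial populations satisfy
\be
w_{k+1}^0+2b_k<\theta_{k+1}\qquad(1\leq k<n)\;,
\label{c1}
\ee
\be
p_0^0-p_k^0>\sum_{j=1}^k(\theta_j+4b_j)\qquad(1\leq k\leq n)\;.
\label{c2}
\ee
Then initially only the first line is unstable. Suppose that bursts have
occurred on the lines $1,\dots,k$, with the remainders $r_1,\dots,r_k$. By
Eq. (\ref{swap}), the populations are
\be
\Big(p_1^0+r_1,\;\dots,\;p_k^0+r_k,\;\;p_0^0-\sum_{j\leq k}r_j,\;\;
p_{k+1}^0,\;\dots,\;p_n^0\Big)\;.
\label{state}
\ee
Let us examine the lines in this state, using the bounds (\ref{rem}).

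\begin{itemize}
\item A line $j<k$ has the inversion $w_{j+1}^0+r_j-r_{j+1}$. This is less
than $w_{j+1}^0+\theta_j+2b_j-\theta_{j+1}$, hence less than $\theta_j$ by
condition (\ref{c1}). The line is stable.
\item Before its burst, the line $k$ had the inversion
$p_0^0-p_k^0-\sum_{j<k}r_j$, which exceeds $\theta_k+4b_k$ by condition
(\ref{c2}). So it is now stable.
\item If $k<n$, the inversion of the line $k+1$ exceeds
$\theta_{k+1}+4b_{k+1}$ for the same reason. This line is unstable.
\item The lines $j>k+1$ keep their initial inversions and are stable by
condition (\ref{c1}).
\end{itemize}

The passage property can therefore be applied $n$ times in succession,
after which all lines are stable. This proves the {\it cascade theorem}:

{\it Let $A<1$, $D\neq0$, and $\beta>0$, and let conditions (\ref{c1}) and
(\ref{c2}) hold. Then there are random times $0=t_0<t_1<\dots<t_n$ such
that, uniformly for $0\leq t\leq1/\ep$, the functions $|x_k(t)|$ and
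$\Phi_k(t)$ differ by $o(1)$ from those of a single burst on the line $k$
centered at $t_k$. The intervals $t_k-t_{k-1}$ diverge and, with
probability tending to one, do not exceed $(1+\beta)\ell/\lambda_k$, where
$\lambda_k$ is the positive root of Eq. (\ref{disp}) before the $k$-th
burst. The final populations are, up to $o(1)$,}
\be
p_{k-1}=p_k^0+r_k\;,\qquad p_n=p_0^0-\sum_{k=1}^nr_k\;,\qquad
\theta_k<r_k<\theta_k+2b_k\;.
\label{final}
\ee

Consider now full polarization, and distribute the bandwidth as
$\gm_{(k)}=\chi\al_{k+1}$, with $\al_{n+1}\equiv\al_1$. Since
$\sum_kc_k^2\om_k=\om_0n(n+1)(n+2)/6$, the equality
$\sum_k\gm_{(k)}=\gm$ fixes
\be
\chi=\frac{6\gm}{(n+1)(n+2)\,g\gm_2}\;.
\label{chi}
\ee
Then $b_k=\theta_{k+1}/\chi$, with $\theta_{n+1}\equiv\theta_1$, and
conditions (\ref{c1}) and (\ref{c2}) are satisfied if
\be
\chi>2\;,\qquad\Theta\Big(1+\frac4\chi\Big)<1\;.
\label{cond}
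\ee
The first inequality can always be met by adding resistance, at the cost
of lowering $g$. Equations (\ref{final}) give for the limiting final state
\be
1-\Theta\Big(1+\frac2\chi\Big)<p_n<1-\Theta\;,
\label{pn}
\ee
\be
0<z_\infty+1-\frac2g\sum_{k=1}^{2S}\frac{\om_0}{k\,\om_k}
<\frac{4\Theta}\chi\;.
\label{zinf}
\ee
Formula (\ref{zinf}) extends the result $z_\infty=-1+2/g$ of Ref. [3] to
any spin and to any anisotropy with $0<A<1$.

Pairing the lines $k$ and $n+1-k$, we get
\be
\Theta=\frac ng\sum_{k=1}^n\frac1{k(n+1-k)
\left[1-(n+1-2k)^2D^2/\om_0^2\right]}\;.
\label{Thetaex}
\ee
This does not depend on the sign of $D$, so easy-axis and easy-plane
magnets have the same threshold. As
$\sum_kc_k^{-2}=2(n+1)^{-1}\sum_kk^{-1}$, it follows that
\be
\frac{4S}{2S+1}\;\frac{\ln(2S+1)}g<\Theta<\frac{2(1+\ln2S)}{(1-A^2)\,g}\;.
\label{log}
\ee
In this way, a strong anisotropy costs only a factor of order
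$\ln(2S+1)$ in the coupling, and at most a further factor
$(1-A^2)^{-1}$.

The threshold $\Theta=1$ is exact for a fast comb circuit. Indeed, put
$\Theta_k\equiv\theta_1+\dots+\theta_k$ and suppose that
$\Theta_k<1<\Theta_{k+1}$. For large $\chi$, the above argument produces
$k$ bursts. After them, the inversion of the line $k+1$ is less than
$1-\Theta_k<\theta_{k+1}$. All lines are then stable, and the cascade
stops.

For $\Theta<1$ and $\chi\to\infty$, each burst has the form (\ref{sech}),
with $w_--\theta=1-\Theta_k$. Its width and its peak power
$N\hbar\om_k\max\dot\Phi_k$ are
\be
\frac1{\lambda_k}=\frac1{\al_k(1-\Theta_k)}\;,\qquad
P_k=\frac12N\hbar\om_k\al_k(1-\Theta_k)^2\;.
\label{power}
\ee
For a given coil, $\al_k\propto N$, so that $P_k\propto N^2$ well above
threshold. If $\Theta<1/2$, every burst is shorter than the dephasing time
$1/\gm_2$. Thus each step is superradiant in the sense of Ref. [3].

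\section{Passivity Bounds}

Let us show that no other passive circuit can do essentially better. Now
$Z(s)$ is arbitrary and may depend on $\om_0$ and $\ep$, the frequencies
$\om_k$ may have either sign, and nothing is assumed about the existence
of bursts.

Fix $T\leq1/\ep$. Cut off the functions $x_k$, $y_k$, $m$, $\dot m$, and
$h$ outside $[0,T]$, and let $\|\cdot\|$ be the $L^2$ norm. From
Eq. (\ref{int}),
$$
\frac d{dt}\Tr\rho^2=-2\gm_2\sum_{j,l}(j-l)^2|\rho_{jl}|^2\;,
$$
hence
\be
\sum_jp_j^2(T)+4\gm_2\sum_k\|x_k\|^2\leq\sum_j(p_j^0)^2\leq1\;.
\label{purity}
\ee
By Eq. (\ref{Gnorm}), the noise field $h_\ep\equiv\ep G*\dot W$ has on
$[0,1/\ep]$ a mean square norm not larger than $\ep/4\gm$. So
$\|h_\ep\|=o(1)$, and we may assume $\|h_\ep\|\leq1$. Equations
(\ref{exact}), (\ref{purity}), and (\ref{pass}) then give
$\kappa\|\dot m\|\leq C$ and $\|h\|\leq C$. Since
$|\dot x_k|\leq\gm_2|x_k|+C|h|$, the derivative of $x_k$ on $(0,T)$ is
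bounded in $L^2$ as well. Integration by parts in the Fourier transform
$\hat x_k$, with $x_k(0)=0$ and $|x_k(T)|\leq1$, yields
$$
\int_{|\nu|>\Omega}|\hat x_k(\nu)|^2d\nu\leq\frac C\Omega
\qquad(\Omega\geq1)\;.
$$

Take $\Omega=c\,\om_0$, with $c$ so small that the $2n$ bands of
half-width $\Omega$ around the frequencies $\pm\om_k$ are separated by
gaps of at least $\Omega$. Keeping in $x_k$ only the frequencies
$|\nu|\leq\Omega$, we replace $y_k$ by a function $\bar y_k$ whose
spectrum lies in the two bands of the line $k$, with
$$
\|y_k-\bar y_k\|\leq C\om_0^{-1/2}\;,\qquad
\|\bar y_k\|^2\leq\frac{c_k^2}2\,\|x_k\|^2\;.
$$
By causality, the cutoff of $\dot m$ does not change $h$ on $[0,T]$. Thus
Eqs. (\ref{kirch}) and (\ref{exact}) give
$$
\Phi_k(T)=\sum_j\kappa\om_j\int(G*y_j)\,y_k\,dt
+O(\om_0^{-1}+\|h_\ep\|)\;.
$$
The convolution has norm at most $1/2\gm$, so each $y_j$ can be replaced
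by $\bar y_j$. The terms with $j\neq k$ then vanish, their spectra being
disjoint. We come to the relation
\be
\Phi_k(T)=\frac{\kappa\om_k}{2\pi}\int\RE K(i\nu)\,
|\hat{\bar y}_k(\nu)|^2d\nu+o(1)\;,
\label{flux}
\ee
where the error is uniform in $T\leq1/\ep$ and in the choice of the
network. It has three consequences, each valid up to the time $1/\ep$.

First, if $\om_k<0$, then $\Phi_k\leq o(1)$, because $\RE K\geq0$. For
full polarization, $p_n\leq\Phi_k$ for every $k$. Hence {\it for $A>1$ no
passive circuit brings a fully polarized system to the level $S^z=-S$}.
The field condition of the cascade theorem cannot be weakened.

Second, let $A<1$. Equations (\ref{flux}) and (\ref{pass}) give
$\Phi_k\leq2\al_k\|x_k\|^2+o(1)$. Substituting this into
Eq. (\ref{purity}), we find that {\it for every passive circuit}
\be
\sum_jp_j^2+2\sum_k\theta_k\Phi_k\leq\sum_j(p_j^0)^2+o(1)\;.
\label{univ}
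\ee
For full polarization, this implies $p_n^2+2\Theta p_n\leq1+o(1)$, that is,
\be
p_n\leq\sqrt{1+\Theta^2}-\Theta+o(1)\leq1-\Theta+\frac{\Theta^2}2+o(1)\;.
\label{opt}
\ee
Compare this with Eq. (\ref{pn}). {\it Under conditions (\ref{cond}), the
comb circuit falls short of the best passive circuit with the same coil
and resistance by at most $2\Theta/\chi+\Theta^2/2$ in the population of
the lowest level.} By Eq. (\ref{log}), the logarithmic growth of the
required coupling is also unavoidable.

Third, for the usual circuit with any natural frequency $\om$,
$$
\RE K(i\nu)=\frac{2\gm}{4\gm^2+(\nu-\om^2/\nu)^2}
\leq\frac{2\gm}{(|\nu|-\om)^2}\;.
$$
This is $O(\om_0^{-2})$ on the bands of all lines except at most one. So
all the transfers but one are $o(1)$. Since $|\Phi_k|\leq1$,
Eq. (\ref{pol}) shows that {\it with the usual circuit}
\be
|z-z_0|\leq\frac1S+o(1)\;.
\label{usual}
\ee

As an illustration, take full polarization, $S=5/2$, and $D=\om_0/8$, so
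that $A=1/2$ and the line frequencies range from $\om_0/2$ to $3\om_0/2$.
Then $\Theta=41/(9g)$, and the sum in Eq. (\ref{zinf}) equals $10/3$. For
$g=100$ and $\chi=10$, the limiting final state of the comb circuit has
$$
0.945<p_n<0.955\;,\qquad-0.934<z_\infty<-0.915\;.
$$
No passive circuit reaches $p_n=0.956$, and the usual circuit leaves
$z\geq0.6$. These parameters correspond to $\gm=7000\,\gm_2$, which points
to dilute magnets with long dephasing times.

\vskip 3mm

In conclusion, for resolved lines, the suppression of spin superradiance
by anisotropy is a property of the single-resonance circuit. Once all
transition frequencies are positive, a fixed passive network gives an
almost complete self-organized reversal whenever $\Theta\ll1$ and
$\chi>2$, with explicit bounds on the loss. The results are asymptotic and
refer to the model (\ref{rho}) and (\ref{kirch}), with mean-field
treatment of different spins and Markovian dephasing. They do not cover
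overlapping lines, as in nanoclusters with very large spin, where the
sliding frequency of Refs. [3,10] is the natural description. Transverse
anisotropy, inhomogeneous broadening, and permanent pumping have not been
considered.

\end{document}
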